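# Nearly Instance-Optimal Complementation of Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complementing a nondeterministic Büchi automaton (BA) with $n$ states takes about $(0.76n)^n$ states in the worst case, and better bounds have been obtained one structural class at a time. We give one algorithm that is nearly optimal on *every* input. In time $n^{O(n)}\cdot|\Sigma|$, it returns a complement with at most $(2\log n+8)^n$ times as many states as the smallest BA for the complement language. The proof yields a min–max theorem: Michel's lower-bound argument determines the size of the smallest complement of every BA up to this factor of $2^{O(n\log\log n)}$. We also characterize the structural restrictions that make complementation singly exponential. A class of BAs closed under a natural minor relation either can be complemented with $2^{O(n)}$ states or requires $n!$ states, and Michel's automata are the only obstruction. Excluding Michel's automaton of order $k+1$ gives the bound $(4k+4)^n$, whose base is optimal up to a factor of 4.

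## 1 Introduction

Nondeterministic Büchi automata (BAs) are the standard finite description of sets of infinite behaviours. Their complementation implements negation in decision procedures for logics [6, 23] and removes already certified paths in termination analysis [14]. The operation is expensive: up to polynomial factors, its worst-case state complexity is about $(0.76n)^n$ [22, 26].

Many automata are far from the worst case. Deterministic BAs can be complemented with $2n$ states [17], inherently weak ones with $O(3^n)$ states [20], and semi-deterministic and finitely ambiguous ones with $O(4^n)$ states [4, 7]. Havlena, Lengál, Li, Šmahlíková, and Turrini [12] combine such procedures by choosing one for each strongly connected component (SCC). They obtain the bound $O(4^n)$ for *elevator automata*, whose SCCs are all deterministic or inherently weak. They close by asking how to select the right procedure for an SCC, and which further properties of SCCs admit efficient procedures.

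Each of these results needs its own structural hypothesis. If an automaton has a small complement for some other reason, none of them promises to find one. This leaves two general questions.

1. Can a single algorithm be guaranteed to come close to the smallest complement of every BA?
2. Which structural restrictions lower the cost to $2^{O(n)}$?

In this paper, we address both. Let $\mathrm{opt}(\mathcal A)$ be the least number of states of a BA for the complement of $\mathcal L(\mathcal A)$. Our main result (Theorems 1–3) is an algorithm that runs in time $n^{O(n)}\cdot|\Sigma|$ and returns a complement with at most

$$(2\log n+8)^n\cdot \mathrm{opt}(\mathcal A)$$

states. To our knowledge, the only ratio previously guaranteed in this running time is the trivial $2^{O(n\log n)}$. If a family of BAs has optimal complements of size $n^{\gamma n+o(n)}$, our algorithm attains the same $\gamma$. The comparison also extends to Emerson–Lei complements with $O(n)$ colours. The upper bound is proved against a fooling set, so it shows that the classical lower-bound method is complete up to the same factor.

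For the second question, we consider classes closed under deleting states, symbols, and transitions, treating words as symbols, and restarting from a reachable state. All the classes named above are of this kind. We prove that such a class has complements of size $2^{O(n)}$ if and only if it omits one of Michel's automata, and that otherwise it needs $n!$ states (Theorem 6). No intermediate growth occurs.

## 2 Preliminaries

**Automata.** A BA over a finite alphabet $\Sigma$ is a tuple $\mathcal A=(Q,\delta,I,F)$ with transitions $\delta\subseteq Q\times\Sigma\times Q$ and accepting transitions $F\subseteq\delta$. A finite path is *accepting* if it contains a transition of $F$. A run is an infinite path from $I$, and it is accepting if it contains infinitely many such transitions. A set $H\subseteq Q$ is *reachable* if $H=\delta(I,u)$ for some $u\in\Sigma^*$.

In an Emerson–Lei automaton (TELA), transitions carry sets of colours, and acceptance is an arbitrary condition on the set of colours seen infinitely often. Every automaton has at least one state. We fix a BA $\mathcal A$ with $n\ge2$ states. Logarithms are binary.

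**Profiles.** The *profile* of $u\in\Sigma^*$ from $H$ is the matrix $[u]_H\colon H\times\delta(H,u)\to\{0,1,2\}$. Its entry $(p,q)$ is $0$ if no path leads from $p$ to $q$ over $u$, it is $2$ if some such path is accepting, and it is $1$ otherwise. We omit $H$ when it is clear.

Let $i\otimes j$ be $0$ if $ij=0$, and $\max(i,j)$ otherwise. Concatenation of words corresponds to the product

$$(\alpha\beta)(p,q)=\max_s\ \alpha(p,s)\otimes\beta(s,q).$$

This product is associative, and it is monotone in the entrywise order $\le$. We write $1_Y$ for the diagonal matrix with entries $1$ on $Y$ and $0$ elsewhere.

For a reachable $H$, the profiles $[u]_H$ with $u\in\Sigma^+$ and $\delta(H,u)=H$ form a finite semigroup $S_H$. An element of $S_H$ is *accepting* if one of its powers has a $2$ on the diagonal, and *rejecting* otherwise. We use two basic facts.

- **(P1)** If $\delta(I,u_0)=H=\delta(H,u)$ with $u\in\Sigma^+$, then $u_0u^\omega\in\mathcal L(\mathcal A)$ iff $[u]_H$ is accepting.
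- **(P2)** $\alpha\beta$ is accepting iff $\beta\alpha$ is, as one sees by rotating an accepting cycle.

**Rankings.** A *ranking* on $H$ is a map $h\colon H\to\mathbb N$, and $\mathrm{even}(h)$ is its set of states of even rank. For a profile $\alpha\colon H\times H'\to\{0,1,2\}$ and rankings $h$ on $H$ and $h'$ on $H'$, we write $h\xrightarrow{\alpha}h'$ if

- $h'(p')\le h(p)$ whenever $\alpha(p,p')>0$, and
- this inequality is strict whenever $\alpha(p,p')=2$ and $h(p)$ is odd.

The relation composes along products and is preserved when $\alpha$ decreases.

For a finite set $R$ of rankings, the BA $\mathrm{Rank}(\mathcal A,R)$ is the Kupferman–Vardi automaton [16] restricted to $R$, preceded by a subset construction.

- Its macrostates are the reachable sets $H$ and the pairs $(h,B)$ with $h\in R$ and $B\subseteq\mathrm{even}(h)$. The initial macrostate is $I$.
- Over $a$, a set $H$ moves to $\delta(H,a)$, and to $(h',\emptyset)$ for every $h'\in R$ on $\delta(H,a)$.
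- Over $a$, a pair $(h,B)$ moves to $(h',B')$ whenever $h\xrightarrow{[a]}h'$. If $B\neq\emptyset$, then $B'=\delta(B,a)\cap\mathrm{even}(h')$. If $B=\emptyset$, then $B'=\mathrm{even}(h')$.
- The accepting transitions are those leaving a pair with $B=\emptyset$.

The following lemma is standard. All proofs not given in the main text are in Appendix A.

**Lemma 1.** *$\mathrm{Rank}(\mathcal A,R)$ accepts no word of $\mathcal L(\mathcal A)$. It accepts $w=a_0a_1\cdots$ if, for all $t$ from some point on, there are rankings $h_t\in R$ on $\delta(I,a_0\cdots a_{t-1})$ such that $h_t\xrightarrow{[a_t]}h_{t+1}$ and every run of $\mathcal A$ on $w$ has an odd rank infinitely often.*

## 3 A Nearly Optimal Complementation Algorithm

By Lemma 1, our task is to choose a small set $R$ that suffices for all rejected words. There are two ways to waste rankings on distinctions that the language does not need.

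First, the runs that survive forever on a rejected word may be only partially ordered by reachability, so there are many ways to rank them. We remove this freedom by extending the order for as long as the automaton can realize the extension without accepting.

Second, every other state has a whole interval of permissible ranks. Always taking the top of the interval can record irrelevant information about the past, and always taking the bottom can do the same for the future. We take the element divisible by the largest power of two.

### 3.1 The Ranking of an Idempotent

Let $e\in S_H$ be a rejecting idempotent. Its *anchors* are the states in $Y_e=\{y\mid e(y,y)=1\}$. For an anchor $y$, let $d$ be the largest length of a sequence of anchors $y=y_0,\dots,y_d$ with $e(y_{i-1},y_i)=2$ for all $i$. These anchors are distinct because $e$ is rejecting, so $d\le n-1$. Put $r_e(y)=2d+1$.

For $q\in H$, the anchors give an upper and a lower bound on the rank of $q$:

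$$f_e(q)=\min\{\,r_e(x)-(e(x,q)-1)\mid x\in Y_e,\ e(x,q)>0\,\},$$

$$g_e(q)=\max\bigl(\{0\}\cup\{\,r_e(y)+(e(q,y)-1)\mid y\in Y_e,\ e(q,y)>0\,\}\bigr).$$

**Lemma 2.** *Let $e\in S_H$ be a rejecting idempotent.*

1. *$e=e\,1_{Y_e}\,e$.*
2. *If $x,y\in Y_e$ and $i,j\in\{1,2\}$ satisfy $i\otimes j\le e(x,y)$, then $r_e(x)-(i-1)\ge r_e(y)+(j-1)$.*
3. *$f_e$ is well defined, $0\le g_e\le f_e\le 2n-1$, and $f_e=g_e=r_e$ on $Y_e$.*

Let $\nu(j)$ be the exponent of the largest power of two dividing $j$, with $\nu(0)=\infty$. Between two distinct numbers with the same value of $\nu$ lies one with a larger value. Hence every non-empty finite interval $J\subseteq\mathbb N$ has a unique element $\mathrm{mid}\,J$ that maximizes $\nu$. For instance, $\mathrm{mid}[3,6]=4$ and $\mathrm{mid}[5,6]=6$. We define

$$h_e(q)=\mathrm{mid}[g_e(q),f_e(q)].$$

**Lemma 3.** *Let $J=[a,b]$ and $J'=[a',b']$ be non-empty intervals.*

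1. *If $a'\le a$ and $b'\le b$, then $\mathrm{mid}\,J'\le\mathrm{mid}\,J$.*
2. *If $\mathrm{mid}\,J$ is odd, then $J$ is a singleton.*
3. *If $J\cap J'\ne\emptyset$ and $\nu(\mathrm{mid}\,J)=\nu(\mathrm{mid}\,J')$, then $\mathrm{mid}\,J=\mathrm{mid}\,J'$.*

The first two properties will give correctness, and the third will give the size bound.

### 3.2 The Construction

**Definition 1.** A rejecting idempotent $e\in S_H$ is *saturated* if $e$ is the only rejecting $m\in eS_He$ with $m\ge e$.

Our algorithm outputs $\mathrm{Compl}(\mathcal A)=\mathrm{Rank}(\mathcal A,R_{\mathrm{sat}})$, where

$$R_{\mathrm{sat}}=\{\,h_e\mid H\text{ is reachable and }e\in S_H\text{ is saturated}\,\}.$$

Its correctness rests on two lemmas. The first provides enough saturated idempotents. The second lets us move one along the input word.

**Lemma 4.** *For every rejecting idempotent $e_0\in S_H$, there is a saturated $e\in S_H$ with $e\ge e_0$ and $ee_0=e_0e=e$.*

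**Lemma 5.** *Let $\alpha,\beta$ be profiles such that $e=\alpha\beta\in S_H$ and $e'=\beta\alpha\in S_{H'}$ are rejecting idempotents. Then $f_e\xrightarrow{\alpha}f_{e'}$, $g_e\xrightarrow{\alpha}g_{e'}$, and $h_e\xrightarrow{\alpha}h_{e'}$. If $e$ is saturated, so is $e'$.*

**Theorem 1.** $\mathcal L(\mathrm{Compl}(\mathcal A))=\Sigma^\omega\setminus\mathcal L(\mathcal A)$.

*Proof.* Lemma 1 gives one inclusion. For the other, let $w\notin\mathcal L(\mathcal A)$. By Ramsey's theorem, $w=w_0w_1w_2\cdots$ with non-empty factors such that $\delta(I,w_0\cdots w_i)$ is the same set $H$ for all $i\geq 0$, and $[w_i]_H$ is the same idempotent $e_0$ for all $i\ge1$. Since $w$ is rejected, $e_0$ is rejecting. Take $e$ from Lemma 4.

To the position given by a factorization $w_i=uv$ with $i\ge1$, assign the profile $[v]\,e\,[u]\in S_{\delta(H,u)}$. As $e[u][v]=e$, this profile is idempotent, and it is rejecting by (P2). At both ends of $w_i$ it equals $e$.

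If $w_i=uav$, the profiles before and after $a$ are $\alpha\beta$ and $\beta\alpha$, where $\alpha=[a]$ and $\beta=[v]e[u]$. By Lemma 5 and induction, all assigned profiles are saturated, and their rankings satisfy the transition condition of Lemma 1.

Every run on $w$ visits some state $q$ at infinitely many boundaries between factors. Then $e(q,q)\ge e_0(q,q)>0$, so $q$ is an anchor of $e$ and $h_e(q)$ is odd. By Lemma 1, $w$ is accepted. ∎

**Example 1.** For $k\ge2$, *Michel's automaton* $\mathcal M_k$ has states $1,\dots,k$, initial state $1$, and a symbol $(i,j)$ for all $i\neq j$. Over $(i,j)$, it has a non-accepting self-loop at every state and an accepting transition from $i$ to $j$. This is a transition-based form of the automaton of [19, 18].

Let $H=\{1,\dots,k\}$. The rejecting idempotents in $S_H$ correspond to the non-empty strict partial orders on $H$, and the saturated ones to the linear orders. All states are anchors, and $h_e$ numbers them $1,3,\dots,2k-1$ along the order.

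### 3.3 Computing the Rankings

The semigroup $S_H$ can have $2^{\Theta(n^2)}$ elements, but we need not enumerate it. It suffices to enumerate the possible anchors and bounds $f,g$, construct one idempotent for each choice, and test it for saturation. Appendix A.3 gives the procedure.

**Theorem 2.** *$\mathrm{Compl}(\mathcal A)$ can be constructed in deterministic time $n^{O(n)}\cdot|\Sigma|$.*

## 4 Comparison with the Smallest Complement

We first express the lower-bound argument of Michel [19] in terms of profiles.

**Definition 2.** A *fooling set* is a set of rejecting idempotents in one semigroup $S_H$ such that the product of any two distinct members is accepting. Let $\mathrm{fool}(\mathcal A)$ be the largest size of a fooling set.

**Lemma 6.** *We have $\mathrm{opt}(\mathcal A)\ge\mathrm{fool}(\mathcal A)$. A TELA with $\kappa$ colours for the complement of $\mathcal L(\mathcal A)$ has at least $2^{-\kappa}\,\mathrm{fool}(\mathcal A)$ states.*

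The linear orders in Example 1 form a fooling set, so $\mathrm{opt}(\mathcal M_k)\ge k!$. The next lemma shows that, in any BA, a large $R_{\mathrm{sat}}$ forces a large fooling set.

**Lemma 7.** *Let $e,e'\in S_H$ be saturated, with $Y_e=Y_{e'}$ and $\nu\circ h_e=\nu\circ h_{e'}$. If $ee'$ is rejecting, then $h_e=h_{e'}$.*

*Proof.* Write $Y$ for the common set of anchors. By (P2) and idempotence, $ee'e$ is rejecting. Moreover, $ee'e\ge e1_Ye=e$. Saturation gives $ee'e=e$, and symmetrically $e'ee'=e'$.

For $x,y\in Y$, it follows that $e(x,y)=(ee'e)(x,y)\ge e'(x,y)$, and conversely. So $e$ and $e'$ agree on $Y\times Y$, and $r_e=r_{e'}$.

Now fix $q\in H$. For all $x,y\in Y$,

$$e(x,q)\otimes e'(q,y)\le(ee')(x,y)\le(ee'e)(x,y)=e(x,y).$$

By Lemma 2(2), this gives $f_e(q)\ge g_{e'}(q)$. Symmetrically, $f_{e'}(q)\ge g_e(q)$. The intervals $[g_e(q),f_e(q)]$ and $[g_{e'}(q),f_{e'}(q)]$ therefore intersect, and Lemma 3(3) yields $h_e(q)=h_{e'}(q)$. ∎

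We can now prove the main result. Here $|\cdot|$ counts states.

**Theorem 3.** *For every BA $\mathcal A$ with $n\ge2$ states,*

$$\mathrm{fool}(\mathcal A)\ \le\ \mathrm{opt}(\mathcal A)\ \le\ |\mathrm{Compl}(\mathcal A)|\ \le\ 2^n+(2\log n+7)^n\cdot\mathrm{fool}(\mathcal A).$$

*Consequently, $|\mathrm{Compl}(\mathcal A)|\le(2\log n+8)^n\cdot\mathrm{opt}(\mathcal A)$. For every TELA $\mathcal B$ with $\kappa$ colours that complements $\mathcal A$, we have $|\mathrm{Compl}(\mathcal A)|\le 2^\kappa(2\log n+8)^n\cdot|\mathcal B|$.*

*Proof.* The first two inequalities are Lemma 6 and Theorem 1. For the third, fix for each $h\in R_{\mathrm{sat}}$ a saturated $e\in S_H$ with $h_e=h$. Label the macrostate $(h,B)$ by $(H,Y_e,\nu\circ h,B)$.

A label is determined by choosing one of the following options for each state of $\mathcal A$:

- it is outside $H$;
- it is an anchor;
- it has an odd rank and is not an anchor;
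- it has an even rank, with one of at most $\log n+2$ values of $\nu$, and is inside or outside $B$.

So there are at most $(2\log n+7)^n$ labels. Distinct macrostates with the same label have distinct rankings, so by Lemma 7 their idempotents form a fooling set. Adding the at most $2^n$ reachable sets gives the third inequality.

The consequences follow from Lemma 6 and from $2^n+x^n\le(x+1)^n$ for $x,n\ge2$. ∎

If we only ask for the *existence* of a good set of rankings, the logarithm disappears. Thus rank-based complements are within a singly exponential factor of all others.

**Proposition 1.** *For every BA $\mathcal A$, there is a set $R$ such that $\mathrm{Rank}(\mathcal A,R)$ complements $\mathcal A$ and has at most $2^n+4^n\cdot\mathrm{opt}(\mathcal A)$ states.*

The proof starts from a smallest complement, so it does not give an efficient algorithm.

## 5 Classes with Singly Exponential Complementation

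The factor in Theorem 3 is too large to identify the classes of cost $2^{O(n)}$. For classes defined by forbidden patterns of paths, we identify them exactly, using a different choice of $R$.

**Definition 3.** A *minor* of a BA is obtained, up to renaming, by a sequence of the following operations.

1. Delete a transition, a state, or a symbol.
2. Add a fresh symbol that acts as a word $u\in\Sigma^+$. It labels a transition from $p$ to $q$ iff a path leads from $p$ to $q$ over $u$, and this transition is accepting iff some such path is.
3. Replace $I$ by $\{q\}$ for a state $q$ reachable from $I$.

State $1$ of $\mathcal M_3$ has both an accepting and a non-accepting cycle over the word $(1,2)(2,1)$. Undoing the operations shows that every BA with the minor $\mathcal M_3$ has a reachable state with two such cycles over one word. The SCC of this state is neither deterministic nor inherently weak, and some word has uncountably many accepting runs. So elevator automata and finitely ambiguous automata already exclude $\mathcal M_3$.

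### 5.1 Complementation with an Excluded Minor

The idea is to place *tokens* on a maximum family of disjoint non-accepting paths. Remembering the set of occupied states is cheap, and it refines the SCC decomposition of $\mathcal A$. If many ranks are needed inside one refined component, then many tokens can reach each other, and they form a Michel automaton.

Assume that every state is reachable from $I$, and fix $k\ge2$.

- A *move* is a triple $(T,a,\sigma)$, where $T\subseteq Q$, the map $\sigma\colon T\to Q$ is injective, and $(p,a,\sigma(p))\in\delta\setminus F$ for all $p\in T$. It leads from $T$ to $\sigma(T)$.
- The graph $\mathcal P$ has the vertex set $2^Q\times Q$. It has an edge $(T,q)\to(\sigma(T),q')$ for every move $(T,a,\sigma)$ and every $(q,a,q')\in\delta$.
- The map $\lambda\colon2^Q\times Q\to\mathbb N$ is constant on each SCC of $\mathcal P$ and strictly decreases along edges between SCCs.
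- The set $R_k$ consists of the rankings $q\mapsto(2k+2)\lambda(T,q)+\ell(q)$ on $H$, where $T\subseteq H\subseteq Q$ and $\ell\colon H\to\{0,\dots,2k\}$ is odd on $T$.

A *tour* is a non-empty sequence of moves from $T$ to $T$ whose maps compose to the identity. It carries one token from each state of $T$ back to that state. A path over the word of the tour *meets* a token when both are in the same state at the same position. The part of the path between two consecutive meetings with tokens is a *segment*.

**Lemma 8.** *Consider a tour from $T$ and a path over its word from some state of $T$ back to that state. Suppose that the path meets $j\ge3$ tokens and has an accepting segment between two different tokens. Then $\mathcal M_j$ is a minor of $\mathcal A$.*

**Theorem 4.** *Let $k\ge2$. If $\mathcal M_{k+1}$ is not a minor of $\mathcal A$, then $\mathrm{Rank}(\mathcal A,R_k)$ complements $\mathcal A$. It has at most $(4k+4)^n$ states and can be constructed in time $k^{O(n)}\cdot|\Sigma|$.*

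### 5.2 Lower Bound and Dichotomy

The base must grow linearly in $k$, whatever acceptance condition the complement uses.

**Theorem 5.** *For $n>k\ge2$, there is an $n$-state minor of $\mathcal M_n$ that does not have $\mathcal M_{k+1}$ as a minor, and for which every complement TELA has at least $(k+1)^{n-k}$ states.*

**Theorem 6.** *For every minor-closed class $\mathcal K$ of BAs, exactly one of the following holds.*

1. *$\mathcal K$ omits $\mathcal M_{k+1}$ for some $k\ge2$. Then every $n$-state member has a complement BA with at most $(4k+4)^n$ states.*
2. *$\mathcal K$ contains $\mathcal M_n$ for all $n\ge3$. Then its $n$-state members require, in the worst case, at least $n!$ states for a complement BA and $n^{n-o(n)}$ states for a complement TELA.*

*Proof.* In the first case, no member has the minor $\mathcal M_{k+1}$, so Theorem 4 applies. In the second, use $\mathrm{opt}(\mathcal M_n)\ge n!$ and Theorem 5 with $k=\lceil n/\log n\rceil$. ∎

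## 6 Related Work

We know of no earlier complementation algorithm with a non-trivial guarantee relative to the smallest complement of each input. The tight bounds of Yan [26] and Schewe [22] concern the hardest automaton of each size.

Rankings are due to Kupferman and Vardi [16]. Later work reduces their number through maximal ranks and structural rank bounds [10, 22, 11, 13]. Our $g_e$ and $f_e$ are analogues of the minimal ranks of [16] and the maximal ranks of [22]. Profiles and their idempotents go back to [6, 23]; see [25] for a recent account. Connections between the different approaches to complementation appear in [5, 8], and passing from $\alpha\beta$ to $\beta\alpha$ is the usual conjugacy of idempotents [21]. Inclusion checkers use the entrywise order to keep minimal profiles [1], whereas saturation selects locally maximal ones.

Fooling arguments for BAs come from [19, 18, 26], and the automaton in Theorem 5 is in the spirit of Yan's full automata. The new part of Theorem 3 is the converse inequality. The function $\mathrm{mid}$ is a dyadic form of the halving argument for piercing axis-parallel boxes [15, 9]. Its monotonicity is what makes the chosen points form a run of an automaton. For general families of boxes, logarithmic losses are unavoidable [24], but we do not know whether this carries over to automata.

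The modular framework of [12] has since been extended with further types of components [2] and to Emerson–Lei inputs [3]. For BAs, the specialized constructions [4, 7, 12] have a smaller base than Theorem 4 on their own classes. Theorem 4 instead covers every minor-closed class for which a singly exponential construction exists. Its tokens play a role similar to the safe runs of [4].

## 7 Conclusion and Future Work

One rank-based construction complements every BA within a factor of $2^{O(n\log\log n)}$ of the optimum, and fooling sets certify this. Among minor-closed classes, Michel's automata are the only obstruction to singly exponential complementation.

The main remaining question is whether the factor $2^{O(n)}$ of Proposition 1 can be achieved in time $n^{O(n)}$. Even a bound of the form $2^{O(n)}\cdot\mathrm{opt}(\mathcal A)^{O(1)}$ in that time would be interesting. Our results are theoretical, and it remains to be tested whether the choice of ranks by $\mathrm{mid}$ helps on the nondeterministic SCCs that arise in practice.

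## A Proofs Omitted from the Main Text

### A.1 Proofs of Section 2

*Proof of Lemma 1.* Take an accepting macrorun on $w$ and any run of $\mathcal A$ on $w$. The rank of the run is eventually constant. If this constant were even, the run would enter $B$ at the next reset and keep $B$ non-empty forever. So the constant is odd, and the run takes only finitely many accepting transitions.

For the second statement, follow the subset construction and then the rankings $h_t$. Suppose that $B$ is non-empty from some time on. Each state of each later set $B$ then has a predecessor in the preceding one. König's lemma gives a run whose ranks are eventually all even, contrary to the assumption. ∎

### A.2 Proofs of Sections 3.1 and 3.2

*Proof of Lemma 2.* (1) Clearly $e1_{Y_e}e\le e^2=e$. Conversely, let $e(p,q)>0$. As $e=e^{n+2}$, there are states $p=p_0,\dots,p_{n+2}=q$ such that the $\otimes$-product of the entries $e(p_{i-1},p_i)$ is $e(p,q)$. Two inner states coincide, say $p_i=p_j=y$ with $0<i<j<n+2$. Since $e$ is rejecting, $e(y,y)=1$, and all factors between $i$ and $j$ equal $1$. Hence $e(p,q)\le e(p,y)\otimes e(y,q)$.

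(2) If $e(x,y)\ge1$, we may replace $y$ by $x$ at the start of a sequence defining $r_e(y)$, so $r_e(x)\ge r_e(y)$. If $e(x,y)=2$, we may prepend $x$, so $r_e(x)\ge r_e(y)+2$. These two inequalities cover all $i,j$.

(3) The matrix $e$ is the profile of a word that maps $H$ onto $H$, so each of its columns is non-zero. By (1), each column has a non-zero entry in the row of an anchor. Thus $f_e$ is well defined, and $0\le f_e\le2n-1$. Since $e(x,q)\otimes e(q,y)\le e(x,y)$, part (2) gives $g_e\le f_e$. For an anchor $y$, the definitions also give $f_e(y)\le r_e(y)\le g_e(y)$. ∎

*Proof of Lemma 3.* (1) If $\mathrm{mid}\,J<\mathrm{mid}\,J'$, then both numbers lie in $J\cap J'$. They then have the same value of $\nu$, contradicting uniqueness.

(2) An interval with at least two elements contains an even number.

(3) The set $J\cup J'$ is an interval, and both numbers maximize $\nu$ on it. ∎

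*Proof of Lemma 4.* The set of rejecting $m\in e_0S_He_0$ with $m\ge e_0$ contains $e_0$. Let $e$ be a maximal element. Then $ee_0=e_0e=e$. The matrix $e^2$ satisfies $e^2\ge ee_0=e$ and belongs to the same set, so $e^2=e$. Since $eS_He\subseteq e_0S_He_0$, maximality also shows that $e$ is saturated. ∎

*Proof of Lemma 5.* Note that $e'=\beta e\alpha$ and $e=\alpha e'\beta$.

*Anchors.* Call $x\in H$ and $x'\in H'$ *matched* if $\alpha(x,x')>0$ and $\beta(x',x)>0$. Since $e$ is rejecting, both entries are then $1$. Matched states are anchors of $e$ and $e'$, respectively, and every anchor of either matrix has a match. For matched pairs $(x,x')$ and $(y,y')$, the two identities above give $e(x,y)=e'(x',y')$. Sequences of anchors can therefore be transferred in both directions, and $r_e(x)=r_{e'}(x')$.

*Rankings.* Let $\alpha(p,p')>0$. Choose an anchor $x$ attaining $f_e(p)$ and a match $x'$. Then

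$$e'(x',p')\ge e(x,p)\otimes\alpha(p,p'),$$

so $f_{e'}(p')\le f_e(p)$. If $\alpha(p,p')=2$ and $f_e(p)$ is odd, then $f_e(p)=r_e(x)$, whereas $f_{e'}(p')\le r_e(x)-1$. This proves the claim for $f$.

For $g$, there is nothing to prove if $g_{e'}(p')=0$. Otherwise, choose an anchor $y'$ attaining $g_{e'}(p')$ and a match $y$. Then

$$e(p,y)\ge\alpha(p,p')\otimes e'(p',y'),$$

so $g_e(p)\ge g_{e'}(p')$. If $\alpha(p,p')=2$ and $g_{e'}(p')$ is odd, then $g_e(p)\ge r_e(y)+1>g_{e'}(p')$. So the two ranks cannot be equal and odd when $\alpha(p,p')=2$.

Lemma 3(1) now gives $h_{e'}(p')\le h_e(p)$. If these values are equal and odd, Lemma 3(2) shows that they equal $f_{e'}(p')$ and $f_e(p)$. The claim for $f$ then excludes $\alpha(p,p')=2$.

*Saturation.* Let $e$ be saturated, and let $m'\in e'S_{H'}e'$ be rejecting with $m'\ge e'$. Put $m=\alpha m'\beta\in S_H$. Then $eme=\alpha e'm'e'\beta=m$ and $m\ge\alpha e'\beta=e$. Since $m'\beta\alpha=m'$, the matrix $m$ is rejecting by (P2). Hence $m=e$, and $m'=\beta m\alpha=e'$. ∎

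### A.3 Proof of Theorem 2

In this proof, all rankings take values in $\{0,\dots,2n-1\}$. It suffices to compute $R_{\mathrm{sat}}$, because the macrostates and transitions can then be enumerated within the time bound.

**Searching for words.** Fix a reachable $H$, and consider non-empty words $u$ with $\delta(H,u)=H$. Say that $u$ *sweeps* $Y\subseteq H$ if one can choose a path from $y$ to $y$ over $u$ for each $y\in Y$, so that every path over $u$ from $H$ meets a chosen path. Cutting a path at such a meeting shows that

$$[u]\le[u]\,1_Y\,[u].\tag{1}$$

Consider any combination of the following requirements on $u$:

- lower bounds on $O(n)$ specified entries of $[u]$;
- $\rho\xrightarrow{[u]}\rho$ for at most two specified rankings $\rho$;
- $u$ sweeps a specified set $Y$.

A nondeterministic finite automaton with $n^{O(n)}$ states recognizes the words that satisfy them. It tracks the image of $H$ and guesses the $O(n)$ paths needed for the first and third requirements. For the third, it also tracks the states reachable while avoiding the chosen paths, and demands that this set ends up empty.

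For the second requirement, it propagates $\rho$ forwards, taking minima over predecessors and rounding down to an even number on accepting transitions. The requirement holds iff the final ranking is at least $\rho$.

Graph search therefore finds a suitable word and its profile, or reports that none exists, in time $n^{O(n)}\cdot|\Sigma|$.

**Testing saturation.** Let $e\in S_H$ be a rejecting idempotent and let $m\in eS_He$. By Lemma 2(1), $m\ge e$ iff $m\ge1_{Y_e}$.

*Claim.* If $m\ge e$, then $m$ is rejecting iff $\rho\xrightarrow{m}\rho$ for some ranking $\rho$ that is odd on $Y_e$.

Suppose that $m^j(q,q)=2$. From $m^j=e1_{Y_e}m^j$ and $m^j=m^je$, we get $m^j(y,y)=2$ for some $y\in Y_e$. So no such $\rho$ exists.

Conversely, suppose that $m$ is rejecting. Its powers increase, since $m^2\ge me=m$, and they reach a rejecting idempotent $m'\ge m$. Lemma 5 with $\alpha=\beta=m'$ shows that $\rho=h_{m'}$ works. This proves the claim.

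To test $e$ for saturation, try all $\rho$ that are odd on $Y_e$ and all pairs $(p,q)$. For each choice, search for $[v]\in S_H$ such that $m=e[v]e$ satisfies

$$m\ge1_{Y_e},\qquad \rho\xrightarrow{m}\rho,\qquad m(p,q)>e(p,q).$$

The search above applies, with $e$ treated as an extra symbol that is read first and last, both times from $H$. The idempotent $e$ is saturated iff all these searches fail.

**The algorithm.** Enumerate all tuples $(H,Y,f,g,W)$, where $H$ is reachable, $Y\subseteq H$, $f$ and $g$ are rankings on $H$, and $W$ lists lower bounds for at most $2n$ matrix entries. There are $n^{O(n)}$ tuples.

Call a non-empty word $u$ *admissible* for the tuple if $\delta(H,u)=H$, $[u]\ge1_Y$, $f\xrightarrow{[u]}f$, and $g\xrightarrow{[u]}g$. Admissible words are closed under concatenation. For each tuple, do the following.

1. Find an admissible $z$ that sweeps $Y$ and satisfies $W$. If none exists, discard the tuple.
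2. For each $(x,y)\in Y^2$, find an admissible $u_{xy}$ that maximizes $[u_{xy}](x,y)$.
3. Let $m=[z]\bigl(\prod_{x,y}[u_{xy}]\bigr)[z]$, with the factors in any order, and compute its idempotent power $e$.
4. If $e$ is rejecting and saturated, output $h_e$.

All factors in step 3 are at least $1_Y$, so (1) gives $m\le[z]1_Ym\le m1_Ym\le m^2$. The powers of $m$ thus increase, and they stabilize within $2n^2$ steps. The same argument applied to $e$ gives

$$e=e\,1_Y\,e.\tag{2}$$

The total time is $n^{O(n)}\cdot|\Sigma|$, and every output belongs to $R_{\mathrm{sat}}$.

**Every ranking is found.** Let $e_0=[u]_H$ be saturated. Take $Y=Y_{e_0}$, $f=f_{e_0}$, and $g=g_{e_0}$. For each $q$, let $W$ contain an entry of $e_0$ attaining $f(q)$ and, if $g(q)>0$, one attaining $g(q)$.

The word $u$ is admissible by Lemma 5 with $\alpha=\beta=e_0$. Every path over $u^n$ repeats a state at the boundaries of the copies of $u$, and this state is an anchor. Choosing paths that return to their anchor after each copy shows that $u^n$ sweeps $Y$. So step 1 succeeds. Let $e$ be the result of step 3.

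We have $e_0ee_0\ge e_0$ and $f\xrightarrow{e_0ee_0}f$. The claim and saturation give $e_0ee_0=e_0$. Hence $e\le e_0$ on $Y\times Y$, and step 2 gives equality there. On $Y\times Y$ we also have

$$e\le ee_0e\le e_0ee_0ee_0=e_0,$$

so $ee_0e$ and $e$ agree on $Y\times Y$. By (2), $ee_0e=e1_Y(ee_0e)1_Ye=e$.

Now put $\alpha=e_0e$ and $\beta=ee_0$, so that $\alpha\beta=e_0$ and $\beta\alpha=e$. By (P2) and Lemma 5, $e$ is rejecting and saturated. In the proof of Lemma 5, each $y\in Y$ is matched with itself, so $r_e=r_{e_0}$ on $Y$.

By (2) and Lemma 2(2), the anchors in the definitions of $f_e$ and $g_e$ may be restricted to $Y$. Admissibility then gives $f_e\ge f$ and $g_e\le g$. Finally, $e\ge[z]$ on all rows and columns indexed by $Y$, so $W$ gives the reverse inequalities. Thus $h_e=h_{e_0}$, and this ranking is output. ∎

### A.4 Proofs of Section 4

*Proof of Lemma 6.* Let $\mathcal B$ be a complement TELA. Take a fooling set in $S_H$, where $H=\delta(I,u_0)$, and a word $u_e$ with profile $e$ for each member $e$.

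By (P1), $\mathcal B$ has an accepting run on $u_0u_e^\omega$. Let $\Gamma_e$ be the set of colours it sees infinitely often. The run provides a state $b_e$, reached over some $u_0u_e^i$, with a cycle over some $u_e^j$, $j\ge1$, whose set of colours is exactly $\Gamma_e$.

Suppose that $(b_e,\Gamma_e)=(b_{e'},\Gamma_{e'})$ for $e\ne e'$. Then $\mathcal B$ accepts a word $u_0u_e^i(u_e^ju_{e'}^{j'})^\omega$. Its period has the accepting profile $ee'$, so $\mathcal A$ accepts it too, a contradiction. The pairs $(b_e,\Gamma_e)$ are therefore distinct. There are at most $2^\kappa$ choices for $\Gamma_e$, and only one if $\mathcal B$ is a BA. ∎

*Proof of Proposition 1.* Let $\mathcal B$ be a smallest complement BA. The two languages are disjoint, so no SCC of the reachable product $\mathcal B\times\mathcal A$ contains both a $\mathcal B$-accepting and an $\mathcal A$-accepting transition. Give these SCCs distinct numbers that decrease along transitions between them. Let $\mu(b,q)$ be the number of the SCC of $(b,q)$.

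For $w\notin\mathcal L(\mathcal A)$, fix an accepting run $b_0b_1\cdots$ of $\mathcal B$. Along each run $q_0q_1\cdots$ of $\mathcal A$ on $w$, the value $\mu(b_t,q_t)$ stabilizes. Let $\Lambda$ be the set of these limits. The SCCs numbered by $\Lambda$ contain $\mathcal B$-accepting transitions, and hence no $\mathcal A$-accepting ones.

On the set $H_t$ of states reached at time $t$, define

$$h_t(q)=|\{j\in\Lambda\mid j<\mu(b_t,q)\}|+|\{j\in\Lambda\mid j\le\mu(b_t,q)\}|.$$

This rank is monotone in $\mu(b_t,q)$. It is odd iff $\mu(b_t,q)\in\Lambda$, in which case it determines the SCC. So the rankings $h_t$ satisfy the conditions of Lemma 1.

For large $t$, every value in $\Lambda$ occurs at time $t$. Then $h_t$ is determined by $b_t$, $H_t$, and the set of states of odd rank. Let $R$ collect these rankings over all rejected $w$. A macrostate $(h,B)$ is determined by a state of $\mathcal B$ and one of four options for each state of $\mathcal A$: absent, odd, even and in $B$, or even and outside $B$. ∎

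### A.5 Proofs of Section 5

*Proof of Lemma 8.* Name the tokens by their starting states, and let $K$ be the set of the $j$ tokens met. For distinct $x,y\in K$, call a symbol a *link* from $x$ to $y$ if its transitions are exactly the non-accepting self-loops on $T$ and one transition from $x$ to $y$. The link is *accepting* if that transition is.

A segment from token $x$ to a different token $y$ yields a link as follows. For each position of the tour, add a copy of the symbol read there. Keep in the copy only the transitions used at that position by the tokens or by the segment. Then add a symbol for the concatenation of the copies. The token paths are disjoint and the interior of the segment avoids them. So the new symbol is a link from $x$ to $y$, and it is accepting iff the segment is.

For distinct $x,y,z$, concatenating links from $x$ to $y$ and from $y$ to $z$ and deleting two transitions gives a link from $x$ to $z$. It is accepting if either given link is. Since the path is closed, the links from its segments connect $K$ strongly. We therefore obtain links for all ordered pairs in $K$.

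From an accepting link for $(x,y)$ and any third token $z$, we get accepting links for $(x,z)$ and $(z,y)$. As $|K|\ge3$, these steps reach every ordered pair; for instance, $(x,y)$ leads to $(x,z)$, then $(y,z)$, then $(y,x)$. One accepting link exists by assumption, so all do.

Finally, make a state of $K$ initial. Delete the states outside $K$ and all symbols except one accepting link for each pair. The result is $\mathcal M_j$. ∎

*Proof of Theorem 4.* A macrostate $(h,B)$ is determined by $H$, $T$, $\ell$, and $B$. Each state of $\mathcal A$ is absent, or in $T$ with one of $k$ odd values, or outside $T$ with one of $k$ odd values, or has one of $k+1$ even values and is inside or outside $B$. So the total number of macrostates is at most $2^n+(4k+3)^n\le(4k+4)^n$.

The existence of a move between two given sets over a given symbol is a bipartite matching problem, so the time bound follows. By Lemma 1, it remains to find rankings for each $w\notin\mathcal L(\mathcal A)$.

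*Tokens.* Consider the run DAG of $w$, whose vertices are the pairs $(q,t)$ with $q$ reachable at time $t$. Choose a largest family of pairwise vertex-disjoint infinite paths without accepting transitions, starting at arbitrary levels. Call them *rays*. There are at most $n$ of them. Every run meets the rays infinitely often, since otherwise one of its suffixes could be added to the family.

A *segment* is a non-empty path whose two ends, and no other vertices, lie on rays. Its *type* records its first ray, its last ray, and whether it is accepting. Choose $t_0\geq 1$ so that all rays have started, and every type with a segment starting at or after $t_0$ has segments starting arbitrarily late.

These types form a directed graph on the rays. No accepting type lies on a cycle of this graph. Otherwise, we could follow the cycle forever, waiting on the rays between segments, and obtain an accepting run.

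For $t\ge t_0$, let $T_t$ be the set of states on the rays at time $t$. The rays define moves from $T_t$ to $T_{t+1}$, so $(q,t)\mapsto(T_t,q)$ maps edges of the DAG to edges of $\mathcal P$. Let $G$ consist of the vertices from level $t_0$ on and the edges mapped inside an SCC of $\mathcal P$.

*Claim.* A concatenation of segments in $G$ contains at most $k-1$ accepting segments.

Suppose that it contains $k$ of them. Their first rays, together with the last ray of the last one, are $k+1$ distinct rays, because no accepting type lies on a cycle.

The image of the path lies in one SCC of $\mathcal P$. It therefore extends to a closed walk from its first vertex $(T,x)$, where $x\in T$. The moves of this walk permute $T$, so repeating the walk suitably often gives a tour, together with a path from $x$ to $x$. At the beginning of this tour, the tokens follow the rays. Lemma 8 yields a minor $\mathcal M_j$ with $j\ge k+1$, and hence the minor $\mathcal M_{k+1}$. This contradiction proves the claim.

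*Ranks.* For a vertex $v$ of $G$ on a ray, let $\ell(v)=2d+1$, where $d$ is the largest number of accepting segments in a concatenation of segments in $G$ from $v$.

For any other vertex $v$, consider the paths in $G$ from $v$ that end at their first vertex $v''$ on a ray. Give such a path the value $\ell(v'')+1$ if it is accepting, and $\ell(v'')$ otherwise. Let $\ell(v)$ be the largest value, or $0$ if there is no such path. By the claim, $\ell\le2k$.

Let $v\to v'$ be an edge of $G$. We show that $\ell(v)\ge\ell(v')$, and that the edge is non-accepting if the values are equal and odd. This is clear if $\ell(v')=0$. Otherwise, extend the edge by a path attaining $\ell(v')$ and ending in a ray vertex $v''$. If $v'$ is on a ray, use the empty path.

- Suppose that $v$ is on a ray. The extended path is a segment. If it is accepting, then $\ell(v)\ge\ell(v'')+2>\ell(v')$. Otherwise, the edge is non-accepting and $\ell(v)\ge\ell(v'')=\ell(v')$.
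- Suppose that $v$ is not on a ray. The extended path is a candidate in the definition of $\ell(v)$. Its value is at least $\ell(v')$, and it is larger if the edge is accepting and $\ell(v')$ is odd.

Put $h_t(q)=(2k+2)\lambda(T_t,q)+\ell(q,t)$, so that $h_t\in R_k$. Along edges of $G$, the value of $\lambda$ is constant and the preceding argument applies. Along all other edges, $\lambda$ decreases, so the rank strictly decreases. Every run meets the rays infinitely often and has an odd rank there. Lemma 1 shows that $w$ is accepted. ∎

*Proof of Theorem 5.* Take the states $1,\dots,n$, with initial state $k$, and call the states in $C=\{k+1,\dots,n\}$ *cells*. For each $\varphi\colon C\to\{0,\dots,k\}$, there are two symbols $a_\varphi$ and $b_\varphi$. Both have non-accepting self-loops on $1,\dots,k$. Their other transitions are accepting. For each cell $c$,

- $a_\varphi$ leads from $i$ to $c$ whenever $\varphi(c)<i\le k$;
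- $b_\varphi$ leads from $c$ to $i$ whenever $1\le i\le\varphi(c)$.

This BA is a minor of $\mathcal M_n$. To obtain $a_\varphi$, add a symbol for the word listing all pairs $(i,c)$ with $i\le k<c$, and delete transitions. The symbol $b_\varphi$ is obtained in the same way. In every minor of this BA, only the states $1,\dots,k$ can have non-accepting transitions, so $\mathcal M_{k+1}$ is not a minor.

Let $w$ be the word that repeats a list of all blocks $a_\varphi b_\varphi$ forever. Between blocks, every run is in $\{1,\dots,k\}$. Its state never increases over a block, and it strictly decreases if the run takes an accepting transition there. So $w$ is rejected. After the block with $\varphi\equiv k-1$, all of $1,\dots,k$ are reachable, and they remain so.

Take an accepting run of a complement TELA on $w$. For each $\varphi$, choose a state $s_\varphi$ that the run visits infinitely often between $a_\varphi$ and $b_\varphi$. Suppose that $s_\varphi=s_\psi$ and $\varphi(c)<\psi(c)$ for some cell $c$.

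After the first list of blocks, choose a stretch of the run from an occurrence of $s_\psi$ inside a $\psi$-block to an occurrence of $s_\varphi$ inside a $\varphi$-block. Choose it late enough and long enough to use exactly the transitions that the run uses infinitely often. Repeating this stretch forever gives an accepting run on a word that contains $a_\varphi b_\psi$ infinitely often.

Over $a_\varphi b_\psi$, the state $\varphi(c)+1$ has an accepting cycle through $c$, and it has a self-loop over every symbol. So our BA also accepts this word, a contradiction. The $(k+1)^{n-k}$ states $s_\varphi$ are therefore distinct. ∎
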